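# Optimality up to a constant factor and asymptotic behavior of alpha–beta pruning on random game trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider game trees whose degrees depend only on the level and whose leaf values are independent and identically distributed. We show that alpha–beta pruning reads, on average, at most five times as many leaves as the best possible algorithm for the minimax value, whatever the depth, the degrees and the leaf distribution. For continuous leaf values, a constant fraction of its cost is needed even to guess the best move with a fixed advantage over chance. For the $b$-ary tree of depth $d$ with continuous leaf values, the cost divided by $R^d$, where $R$ is Pearl's branching factor, converges in distribution and with all moments to a positive non-degenerate limit with an explicit mean. The ratio to the optimal cost stays bounded away from $1$ as $d\to\infty$ for fixed $b$, and tends to $1$ as $b\to\infty$, uniformly in $d$.

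## 1 Introduction

The average cost of alpha–beta pruning is one of the oldest subjects in the analysis of search algorithms. Fuller, Gaschnig and Gillogly [6] considered the $b$-ary game tree of depth $d$ with independent, identically distributed continuous leaf values, and characterized the leaves that the algorithm reads. Let $N_d$ be their number. Knuth and Moore [8] showed that the exponential growth rate of $\mathbb E(N_d)$ is of order $b/\log b$. Baudet [4] derived an integral formula for $\mathbb E(N_d)$ and proved that the growth rate is at least

$$R:=\frac{\xi}{1-\xi},\qquad\text{where } \xi\in(0,1)\text{ solves }\xi^b+\xi=1. \tag{1.1}$$

Pearl [12] proved that $\mathbb E(N_d)^{1/d}\to R$, by means of an upper bound of order $dR^d$. Pearl [11] also computed the cost of testing, from left to right, whether the minimax value exceeds a given threshold, and Tarsi [16] proved that this test is optimal among algorithms that never err. Hence no algorithm for the minimax value has a growth rate below $R$. It is in this sense that alpha–beta pruning is called asymptotically optimal.

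These results leave room for an unbounded gain, and several competing algorithms have been designed, among them Stockman's SSS\* [15], Pearl's SCOUT [11] and MTD($f$) of Plaat et al. [13]. Roizen and Pearl [14] showed that SSS\* has growth rate $R$ as well, and found numerically that its savings are limited. Recently, Boige et al. [5] stressed that growth rates can conceal large differences. In a model with dependent, finitely many values, they bound the cost of alpha–beta pruning by the *sum* of the costs of all threshold tests [5, Theorem 5.1], and their computations suggest that this bound is essentially attained there.

Distributional results are known for related quantities. Ali Khan et al. [2] proved a limit theorem for the minimax value, and Martin and Stasiński [9] studied this value on Galton–Watson trees. Ali Khan and Neininger [3] proved a limit theorem for the cost of randomized evaluation of Boolean trees on worst-case inputs. To our knowledge, the following three questions have remained open. Can any algorithm beat alpha–beta pruning by an unbounded factor in the classical model? What is the exact order of $\mathbb E(N_d)$? Does $N_d$ have a limit law?

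We answer all three. No algorithm gains more than a factor of $5$, for any leaf distribution and any level-dependent degrees (Theorem 3.1). For continuous values, a bound of the same kind holds against algorithms that may err and only have to choose a move (Theorem 3.2). We prove that $\mathbb E(N_d)\sim C_bR^d$ with an explicit $C_b$, and that $N_d/R^d$ has a non-degenerate limit law (Theorem 3.3). On wide trees, alpha–beta pruning is optimal up to a factor $1+o(1)$ (Theorem 3.4).

The main new ingredient is Proposition 3.5. The cost of a threshold test is a product $UV$ of an increasing and a decreasing function of the threshold, and Baudet's formula involves $\int V\,\mathrm dU$. Bounding $UV$ by its maximum in this integral loses a factor of order $d$. We show instead that $U^2V/p$ decreases and $UV^2/(1-p)$ increases, where $p$ is the distribution function of the minimax value. This controls the whole integral by a single test.

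The other tools are known. Our lower bounds come from the inequality of O'Donnell, Saks, Schramm and Servedio [10], who also observed that it is tight for read-once compositions of AND and OR [10, Section 3.5]. For the limit law, we realize all depths on one infinite tree, as is usual for recursive tree processes [1, 9]. We then adapt the classical $L_2$ argument for supercritical branching processes (see Harris [7]), with martingale differences taken from left to right within a generation.

Section 2 introduces the model and the counting formulas. The results are stated in Section 3 and proved in Section 4. Appendix A studies the iteration that governs $b$-ary trees, and Appendix B gives the form of the inequality of [10] that we use.

## 2 Preliminaries

We use the conventions $\max\emptyset:=-\infty$ and $\min\emptyset:=\infty$, and put

$$m_b(q):=1+q+\dots+q^{b-1},\qquad q\in[0,1].$$

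**2.1 Definition.** Let $d\ge1$ and $b_1,\dots,b_d\ge2$ be integers, and let $F$ be a non-degenerate distribution function on $\mathbb R$. In the corresponding *random game tree*, each node of depth $k-1$ has $b_k$ ordered children, and the nodes of depth $d$ are leaves. Internal nodes of even depth are MAX nodes, and those of odd depth are MIN nodes. The leaves carry independent values with distribution function $F$. The value $X_v$ of a MAX (MIN) node $v$ is the maximum (minimum) of the values of its children. The value of the root is denoted by $X$.

To treat subtrees, we also allow depth $0$ and a MIN root in this section and in Proposition 3.5.

**2.2 Definition.** For a node $v$ and a window $\alpha<\beta$, the procedure $\mathrm{AB}(v,\alpha,\beta)$ works as follows.

1. If $v$ is a leaf, it reads $X_v$ and returns $\max\{\alpha,\min\{X_v,\beta\}\}$.
2. If $v$ is a MAX node, it sets $\alpha:=\mathrm{AB}(w,\alpha,\beta)$ for the children $w$ from left to right, stopping if $\alpha=\beta$, and returns $\alpha$.
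3. If $v$ is a MIN node, it updates $\beta$ in the same way and returns $\beta$.

*Alpha–beta pruning* is the call at the root with the window $\alpha_0:=\inf\{x:F(x)>0\}$, $\beta_0:=\sup\{x:F(x)<1\}$. The number of leaves it reads is denoted by $N$.

For continuous $F$, the initial window $(-\infty,\infty)$ gives the same $N$ almost surely.

**2.3 Definition.** A *search algorithm* reads distinct leaves one at a time and then gives an output. Its decisions may depend on the shape of the tree, on $F$, on the values read so far and on independent auxiliary randomness. Its cost $Q$ is the number of leaves read. We write $\mathrm{OPT}$ for the infimum of $\mathbb E(Q)$ over all search algorithms whose output equals $X$ almost surely.

For a node $w$, consider the left siblings of $w$ and of its ancestors. Let $A_w$ be the maximum of the values of those with a MAX parent, and $B_w$ the minimum of the values of those with a MIN parent. By induction on the height, $\mathrm{AB}(v,\alpha,\beta)$ returns $\max\{\alpha,\min\{X_v,\beta\}\}$ for every $v$. By induction on the depth, $w$ is therefore visited if and only if

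$$\max\{\alpha_0,A_w\}<\min\{\beta_0,B_w\}, \tag{2.1}$$

and these two numbers then form its window. This is the criterion of [6, 4], and it holds for any initial window.

We call the tree *regular* if $F$ restricts to an increasing homeomorphism of $[0,1]$. For a regular tree and $t\in[0,1]$, put $p(t):=\mathbb P(X\le t)$. For a node $v$ of depth $k\ge1$, let $q_k(t):=\mathbb P(X_v\le t)$ if its parent is a MAX node, and $q_k(t):=\mathbb P(X_v>t)$ if its parent is a MIN node. Let $U(t)$ and $V(t)$ be the products of $m_{b_k}(q_k(t))$ over the depths $k$ of the first and of the second kind, respectively. Both are continuous, $U$ is non-decreasing and $V$ is non-increasing. Finally, put

$$T(t):=U(t)V(t),\qquad H^-(t):=\int_0^tU\,\mathrm d(-V),\qquad H^+(t):=\int_t^1V\,\mathrm dU .$$

The next lemma is a form of Baudet's formula [4]. All counts in it are over leaves.

**2.4 Lemma.** *For a regular tree and $s,t\in[0,1]$,*

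$$\mathbb E\,\#\{w:A_w\le s,\ B_w>t\}=U(s)V(t), \tag{2.2}$$

$$\mathbb E\,\#\{w:A_w<B_w\le t\}=H^-(t),\qquad \mathbb E\,\#\{w:t<A_w<B_w\}=H^+(t), \tag{2.3}$$

$$\mathbb E(N)=H^-(t)+T(t)+H^+(t). \tag{2.4}$$

**Proof.** Suppose that the path to $w$ takes the $i_k$-th child at depth $k$. The siblings defining $A_w$ and $B_w$ are roots of disjoint subtrees, so their values are independent. Hence $\mathbb P(A_w\le s,B_w>t)$ is the product of $q_k(s)^{i_k-1}$ over the depths of the first kind and $q_k(t)^{i_k-1}$ over those of the second kind. Summing over $i_1,\dots,i_d$ gives (2.2).

Thus the mean measure of the points $(A_w,B_w)$ is the product of two measures without atoms in $[0,1]$, one with distribution function $U$ and one with tail function $V$. Fubini's theorem gives (2.3). By (2.1), almost surely $N=\#\{w:A_w<B_w\}$. Splitting this set according to $B_w\le t$, $A_w\le t<B_w$ or $t<A_w$ gives (2.4). $\Box$

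## 3 Results

Our main result compares alpha–beta pruning with all search algorithms.

**3.1 Theorem.** *For every random game tree as in Definition 2.1,*

$$\mathrm{OPT}\le\mathbb E(N)\le5\,\mathrm{OPT}.$$

In particular, none of SSS\*, SCOUT and MTD($f$) saves more than a factor of $5$ on average. The choice of the initial window matters when $F$ has an atom at an end of its support. For $d=1$ and fair $0$–$1$ leaves, the window $(-\infty,\infty)$ leads to reading all $b_1$ leaves, whereas $\mathrm{OPT}<2$.

A game-playing program only has to choose a move, and it may make mistakes. For continuous values, these relaxations do not change the order of the cost.

**3.2 Theorem.** *Consider a random game tree with continuous $F$, a search algorithm with cost $Q$, and $\eta>0$.*

*(i) If the algorithm decides whether $X$ exceeds its median, and is correct with probability at least $\frac12+\eta$, then $\mathbb E(Q)\ge\frac{2\eta}{5}\,\mathbb E(N)$.*

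*(ii) If the algorithm outputs the child of the root with the largest value with probability at least $\frac1{b_1}+\eta$, then $\mathbb E(Q)\ge\frac{\eta}{10}\,\mathbb E(N)$.*

In the next two theorems, $b_1=\dots=b_d=b$ and $F$ is continuous. We write $N_d$ and $\mathrm{OPT}_d$ for $N$ and $\mathrm{OPT}$. By the quantile transformation, neither $\mathrm{OPT}_d$ nor the law of $N_d$ depends on $F$. For $x\in[0,1]$, define

$$q_1(x):=x^{1/b},\qquad q_{k+1}(x):=(1-q_k(x))^{1/b},\quad k\ge1. \tag{3.1}$$

These are the functions $q_k$ of Section 2 when $F$ is chosen so that $X$ is uniform on $(0,1)$. For $x\in(0,1)$, put

$$\mathcal U(x):=\prod_{k\text{ odd}}\frac{m_b(q_k(x))}{R},\qquad \mathcal V(x):=\prod_{k\text{ even}}\frac{m_b(q_k(x))}{R},\qquad\mathcal T(x):=\mathcal U(x)\mathcal V(x).$$

The products converge by Lemma A.1.

**3.3 Theorem.** *Let $b\ge2$ be fixed, and let $d\to\infty$.*

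*(i) We have*

$$\frac{\mathbb E(N_d)}{R^d}\to C_b:=\int_0^1\mathcal V\,\mathrm d\,\mathcal U\in[1,\infty).$$

*(ii) The variables $N_d/R^d$ converge in distribution and with all moments to a random variable $W$ with $\mathbb P(W>0)=1$ and $\operatorname{Var}(W)>0$.*

*(iii) We have $\liminf_{d\to\infty}\mathbb E(N_d)/\mathrm{OPT}_d>1$.*

By part (ii), the standard deviation of the cost has the same order as its mean. By part (iii), the constant in Theorem 3.1 cannot be replaced by a quantity tending to $1$ with the depth. It can be replaced by one tending to $1$ with the degree.

**3.4 Theorem.** *As $b\to\infty$, uniformly in $d\ge1$, both $\mathbb E(N_d)$ and $\mathrm{OPT}_d$ are equal to*

$$\Bigl(1+O\Bigl(\frac{\log\log b}{\log b}\Bigr)\Bigr)\,bR^{d-1}.$$

*In particular, $\sup_d\mathbb E(N_d)/\mathrm{OPT}_d\to1$ and $C_b\sim\log b$.*

We do not determine the best constant in Theorem 3.1, nor whether $\mathrm{OPT}_d/R^d$ converges for fixed $b$. All four theorems rest on the following statement.

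**3.5 Proposition.** *For every regular tree, the function $U^2V/p$ is non-increasing and the function $UV^2/(1-p)$ is non-decreasing on $(0,1)$. Consequently, for $0<s\le t<1$,*

$$H^-(t)\le\frac{T(t)}{1-p(t)},\qquad H^+(t)\le\frac{T(t)}{p(t)}, \tag{3.2}$$

$$\frac{V(t)}{V(s)}\ge\frac{p(s)}{1-p(s)}\cdot\frac{1-p(t)}{p(t)}, \tag{3.3}$$

$$\frac{1-p(t)}{1-p(s)}\le\frac{T(t)^2}{T(s)^2}\le\frac{p(t)}{p(s)}. \tag{3.4}$$

## 4 Proofs

A tilde marks the quantities of Section 2 computed for the subtree of a child of the root, regarded as a tree in its own right.

**Proof of Proposition 3.5.** We use induction on the depth. For depth $0$ we have $U=V=1$, and both assertions are clear. Put $b:=b_1$. The function

$$h(q):=\frac{m_b(q)}{q^{(b-1)/2}}=\sum_{j=0}^{b-1}\cosh\Bigl(\Bigl(j-\frac{b-1}2\Bigr)\log q\Bigr)$$

is non-increasing on $(0,1]$.

If the root is a MAX node, then $p=\tilde p^{\,b}$, $U=m_b(\tilde p)\tilde U$, $V=\tilde V$ and $m_b(\tilde p)=(1-p)/(1-\tilde p)$. Hence

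$$\frac{U^2V}{p}=h(\tilde p)^2\,\frac{\tilde U^2\tilde V}{\tilde p},\qquad\frac{UV^2}{1-p}=\frac{\tilde U\tilde V^2}{1-\tilde p}.$$

If it is a MIN node, then $1-p=(1-\tilde p)^b$, $U=\tilde U$, $V=m_b(1-\tilde p)\tilde V$ and $m_b(1-\tilde p)=p/\tilde p$. Hence

$$\frac{U^2V}{p}=\frac{\tilde U^2\tilde V}{\tilde p},\qquad\frac{UV^2}{1-p}=h(1-\tilde p)^2\,\frac{\tilde U\tilde V^2}{1-\tilde p}.$$

Since $\tilde p$ is increasing, this completes the induction.

For $x\in[t,1)$, the first monotonicity and $p(x)\le1$ give $V(x)\le U(t)^2V(t)/(p(t)U(x)^2)$. Therefore

$$H^+(t)\le\frac{U(t)^2V(t)}{p(t)}\int_t^1\frac{\mathrm dU}{U^2}\le\frac{T(t)}{p(t)}.$$

In the same way, the second monotonicity gives

$$H^-(t)\le\frac{U(t)V(t)^2}{1-p(t)}\int_0^t\frac{\mathrm d(-V)}{V^2}\le\frac{T(t)}{1-p(t)}.$$

The quotient $U(1-p)/(Vp)$ of the two monotone functions is non-increasing. As $U$ is non-decreasing, $(1-p)/(Vp)$ is non-increasing too, which is (3.3). Finally, $T^2/p=V\cdot U^2V/p$ is non-increasing and $T^2/(1-p)=U\cdot UV^2/(1-p)$ is non-decreasing, which is (3.4). $\Box$

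**Proof of Theorem 3.1.** The first inequality is trivial. For the second, we bound $\mathrm{OPT}$ from below and $\mathbb E(N)$ from above in terms of $T$.

Represent the leaf values as $F^{-1}$ of independent uniform variables, where $F^{-1}(u):=\inf\{x:F(x)\ge u\}$. The map $F^{-1}$ commutes with maxima and minima, and $F^{-1}(u)\le x$ if and only if $u\le F(x)$. In this proof, $X$, $A_w$, $B_w$, $p$, $U$, $V$, $T$ and $H^\pm$ refer to the tree with uniform leaves. Put

$$S_F:=\{F(x):x\in\mathbb Q\cap(\alpha_0,\beta_0)\}\subset(0,1).$$

**Step 1.** For $t\in(0,1)$, let $\iota(t)$ be the probability that resampling a given leaf changes $\mathbf 1_{\{X\le t\}}$. We claim that, for every leaf,

$$\iota(t)=\frac{2p(t)(1-p(t))}{T(t)}. \tag{4.1}$$

This is clear for depth $0$. At a MAX root, a change in one child is passed on exactly when all other children have values at most $t$. So $\iota=\tilde p^{\,b_1-1}\tilde\iota$, while $T=\tilde T(1-p)/(1-\tilde p)$. Thus (4.1) passes from the subtree to the tree. The case of a MIN root is symmetric.

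Let $t\in S_F$. An algorithm computing the root value of the original tree also computes $g:=\mathbf 1_{\{X\le t\}}$. For this output, the left-hand side of the inequality in Theorem B.1 equals $2p(t)(1-p(t))$, and the right-hand side equals $\mathbb E(Q)\iota(t)$. We obtain Tarsi's bound

$$\mathrm{OPT}\ge T(t),\qquad t\in S_F. \tag{4.2}$$

For continuous $F$, the set $S_F$ is dense, so (4.2) holds for all $t\in(0,1)$.

**Step 2.** By (2.1), a leaf $w$ is read in the original tree if and only if $[A_w,B_w)$ meets $S_F$. For a finite non-empty set $S\subset S_F$, let $N(S)$ be the number of leaves for which $[A_w,B_w)$ meets $S$. By monotone convergence, it suffices to show that $\mathbb E(N(S))\le5\,\mathrm{OPT}$.

Let $s$ be the largest point of $S$ with $p(s)\le\frac12$, and $t$ the smallest with $p(t)>\frac12$. If only $t$ exists, then Lemma 2.4 and (3.2) give $\mathbb E(N(S))\le T(t)+H^+(t)\le3T(t)$. If only $s$ exists, then similarly $\mathbb E(N(S))\le3T(s)$. In both cases (4.2) applies.

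Suppose that both exist. An interval meeting $S$ contains $s$, or contains $t$, or satisfies $B_w\le s$ or $A_w>t$. By (2.2), the mean number of intervals containing both $s$ and $t$ is $U(s)V(t)$. Hence

$$\mathbb E(N(S))\le H^-(s)+T(s)+T(t)-U(s)V(t)+H^+(t).$$

Put $a:=p(s)/(1-p(s))$ and $c:=(1-p(t))/p(t)$, so that $a,c\in(0,1]$. By (3.2) and (3.3),

$$H^-(s)\le(1+a)T(s),\qquad H^+(t)\le(1+c)T(t),\qquad U(s)V(t)\ge ac\,T(s).$$

Together with (4.2), this yields

$$\mathbb E(N(S))\le(2+a-ac)T(s)+(2+c)T(t)\le\bigl(5-(1-a)(1-c)\bigr)\mathrm{OPT}\le5\,\mathrm{OPT}.\qquad\Box$$

**Proof of Theorem 3.2.** We may assume that the leaves are uniform. Define $\tau$ by $p(\tau)=\frac12$. By (2.4) and (3.2),

$$\mathbb E(N)\le5T(\tau). \tag{4.3}$$

(i) Apply Theorem B.1 to $g=\mathbf 1_{\{X\le\tau\}}$, which is uniform on $\{0,1\}$. By (4.1), we get $\eta\le\mathbb E(Q)/(2T(\tau))$, and (4.3) gives the assertion.

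(ii) Put $b:=b_1$, and let $g$ be the index of the best child, which is uniform on $\{1,\dots,b\}$. Consider a leaf below the $i$-th child, and let $Y$ be the largest value among the other children. Resampling the leaf changes $g$ exactly when it moves the value of the $i$-th child across $Y$. By (4.1), this has probability

$$I:=2\,\mathbb E\Bigl(\frac{u(1-u)}{\tilde T(Y)}\Bigr),\qquad\text{where } u:=\tilde p(Y).$$

Here $u$ is the maximum of $b-1$ independent uniform variables, so $\mathbb E(1-u)=1/b$. Put $\sigma:=\tilde p(\tau)=2^{-1/b}$. By (3.4), the ratio $\tilde T(\tau)/\tilde T(Y)$ is at most $\sqrt{\sigma/u}$ if $Y<\tau$, and at most $\sqrt{(1-\sigma)/(1-u)}$ if $Y\ge\tau$. Therefore

$$u(1-u)\frac{\tilde T(\tau)}{\tilde T(Y)}\le\max\bigl\{1-u,\sqrt{(1-u)(1-\sigma)}\bigr\}\le1-u+\frac{1-\sigma}4 .$$

We have $\tilde T(\tau)=2(1-\sigma)T(\tau)$. Moreover, $b(1-2^{-1/b})$ increases with $b$, so it is at least $2-\sqrt2$. Consequently,

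$$I\le\frac1{T(\tau)}\Bigl(\frac1{b(1-\sigma)}+\frac14\Bigr)\le\frac2{T(\tau)}.$$

Theorem B.1 gives $\eta\le2\,\mathbb E(Q)/T(\tau)$, and (4.3) completes the proof. $\Box$

For the remaining proofs, we place all depths on one probability space. Give the nodes of depth $k\ge1$ of the infinite $b$-ary tree independent values, with distribution function $q_k$ for odd $k$ and $1-q_k$ for even $k$. By (3.1), the minimax recursion maps the law of generation $k+1$ to that of generation $k$. Kolmogorov's extension theorem therefore provides values $X_v$ for all nodes that have these laws and satisfy the recursion. The subtrees rooted at a given depth are independent and identically distributed.

Cutting at depth $d$ gives a regular tree with $p(x)=x$. We write $U_d,V_d,T_d,H_d^\pm$ for its functions. By Lemma A.1, locally uniformly on $(0,1)$,

$$R^{-\lceil d/2\rceil}U_d\to\mathcal U,\qquad R^{-\lfloor d/2\rfloor}V_d\to\mathcal V. \tag{4.4}$$

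Put $x^*:=1-\xi$. Then $q_k(x^*)=\xi$ for all $k$, and $T_d(x^*)=R^d$. Let $s_n\downarrow0$ and $t_n\uparrow1$ be the sequences of Lemma A.1(iii).

**Proof of part (i) of Theorem 3.3.** By (2.4),

$$\mathbb E(N_d)=\int_{s_n}^{t_n}V_d\,\mathrm dU_d+\bigl(H_d^-(s_n)+T_d(s_n)+H_d^+(t_n)\bigr).$$

Divide by $R^d$ and let $d\to\infty$. The integral converges to $\int_{s_n}^{t_n}\mathcal V\,\mathrm d\,\mathcal U$, since by (4.4) the normalized integrands converge uniformly and the normalized integrating measures converge weakly. The second term is non-negative, and by (3.2) its upper limit is at most

$$\Bigl(1+\frac1{1-s_n}\Bigr)\mathcal T(s_n)+\frac{\mathcal T(t_n)}{t_n}.$$

Thus $\mathbb E(N_d)/R^d$ is bounded. The displayed quantity tends to $0$ as $n\to\infty$, so $\mathbb E(N_d)/R^d\to C_b<\infty$. Finally, $\mathbb E(N_d)\ge T_d(x^*)=R^d$. $\Box$

**Proof of part (ii) of Theorem 3.3.** We first treat fixed thresholds and deduce that $N_d/R^d$ converges in $L_1$ on the infinite tree. Then we prove convergence of moments, positivity and non-degeneracy.

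**Step 1.** Fix $0<s\le t<1$. Let $I_w$ be the indicator of $\{A_w\le s,\ B_w>t\}$, and let $Z_d(s,t):=\sum_{|w|=d}I_w$, where $|w|$ is the depth of $w$. By (2.2) and (4.4),

$$\mu_d:=\mathbb E(Z_d(s,t))=U_d(s)V_d(t)\sim\mathcal U(s)\mathcal V(t)R^d.$$

For $|w|=d$, let $D_w$ be the number of children of $w$ all of whose left siblings have values at most $s$ (if $w$ is a MAX node) or greater than $t$ (if $w$ is a MIN node). Then $1\le D_w\le b$, $\mathbb E(D_w)=\mu_{d+1}/\mu_d$, and

$$\frac{Z_{d+1}(s,t)}{\mu_{d+1}}-\frac{Z_d(s,t)}{\mu_d}=\frac1{\mu_{d+1}}\sum_{|w|=d}I_w\bigl(D_w-\mathbb E(D_w)\bigr).$$

Reveal the subtrees rooted at depth $d$ from left to right. The indicator $I_w$ is determined by the subtrees strictly to the left of $w$, and $D_w$ by the subtree of $w$. So the summands are martingale differences, and the second moment of the right-hand side is at most $b^2\mu_d/\mu_{d+1}^2=O(R^{-d})$. Hence $Z_d(s,t)/R^d$ converges in $L_2$.

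**Step 2.** Let $S=\{r_1<\dots<r_n\}\subset(0,1)$, and let $N_d(S)\le N_d$ count the nodes $w$ of depth $d$ for which $[A_w,B_w)$ meets $S$. An interval containing $j\ge1$ points of $S$ contains $j-1$ pairs of consecutive points. Hence

$$N_d(S)=\sum_{i=1}^nZ_d(r_i,r_i)-\sum_{i=2}^nZ_d(r_{i-1},r_i).$$

By Step 1, $N_d(S)/R^d$ converges in $L_1$, and its mean tends to

$$\mathcal T(r_1)+\sum_{i=2}^n\mathcal V(r_i)\bigl(\mathcal U(r_i)-\mathcal U(r_{i-1})\bigr).$$

Given $\varepsilon>0$, we can choose $S$ so that this Riemann–Stieltjes sum exceeds $C_b-\varepsilon$. By part (i), we then have $\limsup_dR^{-d}\,\mathbb E|N_d-N_d(S)|\le\varepsilon$. Thus $N_d/R^d$ is a Cauchy sequence in $L_1$. Denote its limit by $W$.

**Step 3.** Let $N^{(i)}_{d-1}$ be the cost of alpha–beta pruning run separately on the subtree of the $i$-th child, down to depth $d$ of the whole tree. These variables are independent, and by the symmetry between MAX and MIN they have the law of $N_{d-1}$. By (2.1), $N_d\le\sum_{i=1}^bN^{(i)}_{d-1}$.

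Let $r\ge2$ be an integer, and assume that $\mathbb E(N_d^j)=O(R^{jd})$ for $1\le j<r$. Expanding the $r$-th power and using independence in the mixed terms, we obtain

$$\frac{\mathbb E(N_d^r)}{R^{rd}}\le\frac b{R^r}\cdot\frac{\mathbb E(N_{d-1}^r)}{R^{r(d-1)}}+O(1).$$

Since $b<R^2\le R^r$ by Lemma A.1(i), the left-hand side is bounded in $d$. By induction, all moments of $N_d/R^d$ are bounded, so they converge to those of $W$.

**Step 4.** Take $s=t=x^*$ in Step 1, and let $W^*:=\lim_d Z_d(x^*,x^*)/R^d$. Then $W^*\le W$ and $\mathbb E(W^*)=1$, so $\pi:=\mathbb P(W^*=0)<1$. Since $q_k(x^*)=\xi$ for all $k$, the corresponding limits $W_w^*$ for the subtrees rooted at depth $2$ are independent copies of $W^*$, and

$$W^*=R^{-2}\sum_{|w|=2}I_wW_w^*.$$

At least $b$ of these indicators equal $1$. Indeed, if $X>x^*$, take all children of the first child with value above $x^*$. If $X\le x^*$, take below each child of the root its first child with value at most $x^*$.

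Each $I_w$ is determined by the subtrees to the left of $w$. So the variables $W_w^*$ at the first $b$ nodes with $I_w=1$ are again independent copies of $W^*$. Hence $\pi\le\pi^b$, which forces $\pi=0$.

**Step 5.** Suppose that $W=C_b$ almost surely. Then

$$R^{-d}\bigl(N_d-N^{(1)}_{d-1}\bigr)\to C_b(1-1/R)>0\quad\text{in }L_1 .$$

The difference $N_d-N^{(1)}_{d-1}$ counts the leaves read outside the first subtree. For $t\in(0,1)$, let $G_t$ be the event that the first child has value above $t$. On $G_t$, each of these leaves satisfies $\tilde A_w<\tilde B_w$ and $\tilde B_w>t$ within its own subtree, which is independent of $G_t$. By Lemma 2.4, (3.2), $\tilde T\le T_d$ and $\tilde p(t)\ge t$,

$$\mathbb E\bigl(N_d-N^{(1)}_{d-1}\bigm|G_t\bigr)\le(b-1)\bigl(\tilde T(t)+\tilde H^+(t)\bigr)\le(b-1)(1+1/t)\,T_d(t).$$

The event $G_t$ has positive probability and does not depend on $d$. It follows that $C_b(1-1/R)\le(b-1)(1+1/t)\mathcal T(t)$. This is false for $t=t_n$ with large $n$, so $\operatorname{Var}(W)>0$. $\Box$

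**Proof of part (iii) of Theorem 3.3.** For $s\in(0,1)$, consider the following aspiration search. Run $\mathrm{AB}$ with the initial window $(s,1)$. If $X>s$, this returns $X$. Otherwise run alpha–beta pruning, reusing the values already read.

By (2.1), this algorithm reads only leaves that alpha–beta pruning reads, and on $\{X>s\}$ it omits those with $A_w<B_w\le s$. By (2.3), Hölder's inequality and Step 3 above, there is a constant $K$, depending only on $b$, such that

$$\mathbb E(N_d)-\mathrm{OPT}_d\ge H_d^-(s)-\mathbb E\bigl(N_d\mathbf 1_{\{X\le s\}}\bigr)\ge H_d^-(s)-Ks^{3/4}R^d.$$

Take $s=s_n$. Since $H_d^-(s_n)\ge U_d(s_{n+1})(V_d(s_{n+1})-V_d(s_n))$, Lemma A.1(iii) gives, for some $c>0$ and all large $n$,

$$\liminf_{d\to\infty}\frac{H_d^-(s_n)}{R^d}\ge\mathcal T(s_{n+1})\Bigl(1-\frac{\mathcal V(s_n)}{\mathcal V(s_{n+1})}\Bigr)\ge c\,\mathcal T(s_n).$$

By (3.4), applied to $s_n<x^*$, we have $\mathcal T(s_n)\ge s_n^{1/2}$. For large $n$, $cs_n^{1/2}>Ks_n^{3/4}$, so $\liminf_dR^{-d}(\mathbb E(N_d)-\mathrm{OPT}_d)>0$. Part (i) completes the proof. $\Box$

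**Proof of Theorem 3.4.** Let $b$ be large, and take $\rho,\delta,x,y$ from Lemma A.1. Then $\delta=O(\log\log b/\log b)$, and both $1/\rho$ and $1/R$ are $O(\delta)$. All implied constants below are absolute. By (4.2) and Lemma A.1(iv),

$$\mathrm{OPT}_d\ge T_d(x)\ge(1-1/\rho)\,e^{-2\delta}\,bR^{d-1}.$$

For the upper bound, split the leaves read according to whether $B_w\le x^*$. Those with $B_w>x^*$ satisfy $\tilde A_w<\tilde B_w$ and $\tilde B_w>x^*$ within their own subtree. By Lemma 2.4 and (3.2),

$$\mathbb E(N_d)\le H_d^-(x^*)+b\bigl(\tilde T(x^*)+\tilde H^+(x^*)\bigr)\le\frac{R^d}\xi+bR^{d-1}+b\,\tilde H^+(x^*).$$

The first term on the right is $O(1/\rho)\,bR^{d-1}$. The function $\tilde U$ is the product of $m_b(q_k)$ over odd $k$ with $3\le k\le d$. So $\tilde H^+=0$ if $d\le2$. If $d\ge3$, we split the integral at $y$ and use (3.2) with $\tilde p(y)\ge\xi$. By Lemma A.1(iv),

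$$\tilde H^+(x^*)\le\tilde V(x^*)\bigl(\tilde U(y)-\tilde U(x^*)\bigr)+\frac{\tilde T(y)}{\xi}\le\Bigl(e^{2\delta}-1+\frac{e^{2\delta}}\xi\Bigl(\frac1R+\frac1{\rho^2}\Bigr)\Bigr)R^{d-1}.$$

This is $O(\delta)R^{d-1}$, so $\mathbb E(N_d)\le(1+O(\delta))bR^{d-1}$. Letting $d\to\infty$ in the two bounds gives $C_b=(1+O(\delta))\rho\sim\log b$. $\Box$

# Appendix

## A The iteration on $b$-ary trees

**A.1 Lemma.** *Let $b\ge2$ and $\rho:=b/R$, and let $q_k$ be given by (3.1).*

*(i) We have $m_b(\xi)=R$ and $b^{2/3}\le R<b$. Moreover, $\rho\sim\log b$ as $b\to\infty$.*

*(ii) The products defining $\mathcal U$ and $\mathcal V$ converge locally uniformly on $(0,1)$ to positive continuous functions.*

*(iii) There are sequences $s_n\downarrow0$ in $(0,1-\xi)$ and $t_n\uparrow1$ in $(1-\xi,1)$ such that*

$$\frac{\mathcal T(s_{n+1})}{\mathcal T(s_n)}\to\frac b{R^2},\qquad\frac{\mathcal T(t_{n+1})}{\mathcal T(t_n)}\to\frac b{R^2},\qquad\frac{\mathcal V(s_{n+1})}{\mathcal V(s_n)}\to\rho .$$

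*In particular, $\mathcal T(s_n)\to0$ and $\mathcal T(t_n)\to0$.*

*(iv) Put $\delta:=4\rho^{-1}\log\rho$. If $b$ is large enough, there are $x\in(0,1)$ and $y\in(1-\xi,1)$ such that*

$$m_b(q_1(x))\ge b\Bigl(1-\frac1\rho\Bigr),\qquad\sum_{k\ge2}\Bigl|\log\frac{m_b(q_k(x))}R\Bigr|\le2\delta,$$

$$m_b(q_2(y))\le1+\frac R{\rho^2},\qquad\sum_{k\ge3}\Bigl|\log\frac{m_b(q_k(y))}R\Bigr|\le2\delta.$$

**Proof.** (i) By (1.1), $m_b(\xi)=(1-\xi^b)/(1-\xi)=R$, so $R<b$. Also $\xi^{b-1}=1/R$. The inequality between the arithmetic and geometric means gives $R^2\ge b^2\xi^{b-1}=b^2/R$, that is, $R\ge b^{2/3}$. The equation for $\xi$ can be written as $b\log(1+1/R)=\log(1+R)$. Hence $\rho\sim\log R=\log b-\log\rho$, which implies $\rho\sim\log b$.

(ii) Parametrize $q\in(0,1)$ by $z\in\mathbb R$ through $q/(1-q)=Re^z$, and put $M(z):=m_b(q)$. Then $M$ is increasing, $M<b$ and $M(0)=R$. Since $M(z)=(1-q^b)(1+Re^z)$, the function $M(z)e^{-z}$ is decreasing. Also $M(z)\ge bq^b\ge b(1-b(1-q))$. These facts give

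$$\Bigl|\log\frac{M(z)}R\Bigr|\le|z|,\qquad b(1-\rho e^{-z})\le M(z)\le1+Re^z. \tag{A.1}$$

In the coordinate $z$, the map $q\mapsto1-q^b$ fixes $0$ and has derivative $-b/M(z)$. Let $z_k$ be the coordinate of $q_k(x)$. Since $q_k=1-q_{k+1}^b$,

$$z_k=-\int_0^{z_{k+1}}\frac b{M(z)}\,\mathrm dz. \tag{A.2}$$

Thus $|z_k|$ is non-increasing in $k$, and

$$|z_{k+1}|\le\frac{M(K)}b\,|z_k|\qquad\text{whenever }|z_k|\le K. \tag{A.3}$$

So $z_k\to0$ geometrically fast, locally uniformly in $x$, and (A.1) gives (ii).

(iii) The function $\psi:=1-q_2$ is an increasing homeomorphism of $[0,1]$, and $q_k\circ\psi=q_{k+2}$. Hence

$$\mathcal T(x)=\frac{m_b(q_1(x))\,m_b(q_2(x))}{R^2}\,\mathcal T(\psi(x)),\qquad\mathcal V(x)=\frac{m_b(q_2(x))}R\,\mathcal V(\psi(x)). \tag{A.4}$$

The iterates $\psi^n(x)=1-q_{2n}(x)$ converge to $1-\xi$ for every $x\in(0,1)$. So $\psi(x)>x$ on $(0,1-\xi)$ and $\psi(x)<x$ on $(1-\xi,1)$. Fix $s_0$ and $t_0$ in these two intervals. Then $s_n:=\psi^{-n}(s_0)\downarrow0$ and $t_n:=\psi^{-n}(t_0)\uparrow1$.

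The pair $(q_1(x),q_2(x))$ tends to $(0,1)$ as $x\downarrow0$ and to $(1,0)$ as $x\uparrow1$. The three limits follow from (A.4), and $b/R^2<1$ by (i).

(iv) Let $b$ be so large that $\delta\le\frac12$ and $\rho\ge2e$. Suppose that $|z_{j+1}|=\delta$ for some $j\ge1$. By (A.1), $M(1)/b\le e/\rho\le\frac12$, so (A.3) gives $\sum_{k\ge j+1}|z_k|\le2\delta$. By (A.1) and (A.2), $z_j$ has the sign opposite to that of $z_{j+1}$, and

$$|z_j|\ge\rho e^{-\delta}\delta\ge2\log\rho .$$

Each $q_k$ is a homeomorphism of $[0,1]$, increasing for odd $k$. So we can choose $x$ with $z_2=-\delta$, and $y>1-\xi$ with $z_3=\delta$. The four estimates now follow from (A.1). $\Box$

## B An inequality for search algorithms

The following is the two-function inequality of O'Donnell, Saks, Schramm and Servedio [10, Theorem 3.2] for the discrete metric. It is stated there for finite product spaces, so we reproduce their argument, which applies equally to real variables.

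**B.1 Theorem.** *Let $Y=(Y_1,\dots,Y_n)$ have independent real coordinates, let $Y'$ be an independent copy, and let $g$ be a measurable function with finitely many values. Let $\mathrm{Inf}_i$ be the probability that $g(Y)$ changes when $Y_i$ is replaced by $Y_i'$. If a search algorithm run on $Y$ has output $\hat g$, then*

$$\mathbb P(\hat g=g(Y))-\mathbb P(\hat g=g(Y'))\le\sum_{i=1}^n\mathbb P(Y_i\text{ is read})\,\mathrm{Inf}_i .$$

**Proof.** By conditioning on the auxiliary randomness, we may assume that the algorithm is deterministic. Let $i_1,\dots,i_Q$ be the coordinates it reads. For $0\le j\le Q$, let $Y^{(j)}$ agree with $Y$ at $i_{j+1},\dots,i_Q$ and with $Y'$ elsewhere. Then $Y^{(Q)}=Y'$.

Given the run of the algorithm, the unread coordinates of $Y$ keep their original product law. So $(\hat g,Y^{(0)})$ has the same law as $(\hat g,Y)$. The left-hand side of the inequality is therefore at most

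$$\mathbb P\bigl(g(Y^{(0)})\ne g(Y^{(Q)})\bigr)\le\sum_{j=1}^n\mathbb P\bigl(j\le Q,\ g(Y^{(j-1)})\ne g(Y^{(j)})\bigr).$$

The first $j-1$ values read determine whether $j\le Q$ and, if so, the index $i_j$. Conditionally on these values, $Y^{(j-1)}$ has the law of $Y$, for the same reason as above. The vector $Y^{(j)}$ arises from it by replacing coordinate $i_j$ with $Y'_{i_j}$, which is independent of $Y^{(j-1)}$. Hence the $j$-th term equals $\sum_i\mathbb P(j\le Q,\ i_j=i)\,\mathrm{Inf}_i$, and summing over $j$ completes the proof. $\Box$
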